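\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generalized Hilbert operators for $0<p<2$]{Boundedness and sharp norm bounds for generalized Hilbert operators on $H^p$, $0<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_\mu$ be the generalized Hilbert operator obtained from the Hausdorff matrix of a finite positive measure $\mu$ on $(0,1)$. Bellavita, Chalmoukis, Daskalogiannis and Stylogiannis characterized its boundedness on $H^p$ for $p\ge1$ and found its norm for $p\ge2$. We characterize boundedness in the whole remaining range $0<p<1$, with a two-sided norm estimate, and answer their question about this range in the negative. For $1<p<2$ we find the essential norm and the best constants in their norm estimate. We also show that, for operators bounded on $H^2$, their norm formula persists on an interval of exponents below $2$ exactly when $\mu$ is not a point mass.
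\end{abstract}

\maketitle

\section{Introduction}

Write $H(\D)$ for the space of analytic functions on the unit disc $\D$. For $0<p<\infty$, a function $f\in H(\D)$ belongs to the Hardy space $H^p$ if
\[
\norm{f}_{H^p}^p=\sup_{0\le r<1}\frac1{2\pi}\int_0^{2\pi}|f(re^{i\tau})|^p\,d\tau<\infty .
\]
Such functions satisfy the growth estimate $|f(z)|^p\le 2\norm f_{H^p}^p/(1-|z|)$ and the Fej\'er--Riesz inequality $\int_0^1|f|^p\le\pi\norm f^p_{H^p}$. On the half-plane $\Pi_c=\{\re v>c\}$ we use the Hardy space $H^p(\Pi_c)$, with
\[
\norm G^p=\sup_{x>c}\frac1{2\pi}\int_\R|G(x+iy)|^p\,dy .
\]
These integrals increase to the boundary integral as $x\downarrow c$, and $|G(v)|\lesssim\norm G(\re v-c)^{-1/p}$. All of this can be found in \cite{Duren}.

The norm of $L^p(\R)$ is denoted by $\norm\cdot_p$. We put $\hat h(\xi)=\int h(x)e^{-ix\xi}dx$ and call the support of $\hat h$ the spectrum of $h$. The constants in $\lesssim$ and $\asymp$ depend only on $p$ and on auxiliary functions that are fixed once and for all.

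\subsection*{The operators $\G_\mu$}
Throughout, $\mu$ is a finite positive Borel measure on $(0,1)$. Moving the $k$-th column of the Hausdorff matrix of $\mu$ up by $k$ places produces the matrix $\G_\mu$ with entries
\[
\gamma_{nk}=\binom{n+k}{k}\int_0^1t^k(1-t)^n\,d\mu(t),\qquad n,k\ge0 .
\]
Lebesgue measure gives the Hilbert matrix. As shown in \cite{BCDS}, the action of $\G_\mu$ on the Taylor coefficients of a polynomial $f$ is described by
\begin{equation}\label{rep}
\G_\mu f(z)=\int_0^1T_tf(z)\,d\mu(t),\qquad
T_tf(z)=\frac{1}{1-(1-t)z}\,f\Big(\frac{t}{1-(1-t)z}\Big).
\end{equation}
We call $\G_\mu$ bounded on $H^p$ if it has a bounded extension from the polynomials. Otherwise its norm is taken to be $\infty$. For $p\ne1$ set
\[
\psi_p(t)=\frac{t^{1/p-1}}{(1-t)^{1/p}},\qquad N_p(\mu)=\int_0^1\psi_p\,d\mu .
\]

\subsection*{Earlier work}
Diamantopoulos and Siskakis \cite{DS} introduced the operators $T_t$ to study the Hilbert matrix. Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} proved that its norm on $H^p$ is $\pi/\sin(\pi/p)$ for all $1<p<\infty$, and this is also its essential norm \cite{LMN}. For general $\mu$, the main theorem of Bellavita, Chalmoukis, Daskalogiannis and Stylogiannis \cite{BCDS} gives
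\begin{equation}\label{old}
A_pN_p(\mu)\le\norm{\G_\mu}_{H^p\to H^p}\le B_pN_p(\mu),\qquad 1<p<\infty,
\end{equation}
with unspecified positive constants, together with a logarithmic variant for $p=1$. For $p\ge2$ it gives
\begin{equation}\label{formula}
\norm{\G_\mu}_{H^p\to H^p}=N_p(\mu).
\end{equation}

Two problems are left open in \cite[Section 4]{BCDS}. The first is boundedness for $0<p<1$, and in particular whether the necessary condition
\begin{equation}\label{question}
\int_0^1(1-t)^{-1/p}\,d\mu(t)<\infty
\end{equation}
is sufficient. The closest results that we know in this range concern Hausdorff operators on the real Hardy space $H^p(\R)$. Kanjin \cite{Kanjin} and Liflyand and Miyachi \cite{LM} gave sufficient conditions for their boundedness, and the latter authors showed that some smoothness of the kernel is needed.

The second problem is the norm for $1<p<2$. It is observed in \cite{BCDS} that \eqref{formula} fails for point masses near $0$ when $p$ is near $1$. The preprint \cite{LPZ} asserts \eqref{formula} for $d\mu=(1-t)^b\,dt$, all $b>0$ and all $1<p<\infty$, but we shall see in Section \ref{remarks} that this is false for some $b$ and $p<2$.

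In this article we solve the first problem. For the second, we determine the best constants in \eqref{old} and decide when \eqref{formula} extends below $p=2$.

\section{A factorization and main results}

As in \cite{DS}, it is useful to pass to a half-plane. For $f\in H^p$ define
\[
Uf(u)=u^{-2/p}f\Big(1-\frac1u\Big),\qquad
Jf(v)=\Big(1+\frac1v\Big)^{2/p-1}Uf(v+1),
\]
where $u\in\Pi_{1/2}$ and $v\in\Pi_0$. The map $U$ is the usual conformal isometry of $H^p$ onto $H^p(\Pi_{1/2})$. Let
\begin{equation}\label{nu}
\nu=\text{the image on $\R$ of the measure $\psi_p\,d\mu$ under } t\mapsto x=\log\frac{1-t}{t},
\end{equation}
so that $\nu(\R)=N_p(\mu)$, and consider the Hausdorff operator
\[
K_\nu G(v)=\int_\R e^{-x/p}G(e^{-x}v)\,d\nu(x).
\]
If $\nu$ is finite, this integral converges for all $G\in H^p(\Pi_0)$ and $v\in\Pi_0$. We write $\norm{K_\nu}$ for the operator norm on $H^p(\Pi_0)$.

\begin{proposition}\label{factor}
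Let $p\neq1$ and $N_p(\mu)<\infty$. Then \eqref{rep} defines a continuous map $H^p\to H(\D)$, and $U\G_\mu f=K_\nu Jf$ on $\Pi_{1/2}$ for every $f\in H^p$.
\end{proposition}

\begin{proof}
Since $\mu$ is finite, \eqref{question} holds. The point $t/(1-(1-t)z)$ is at distance at least $(1-t)(1-|z|)$ from the unit circle, so the growth estimate gives the first assertion. If $z=1-1/u$ and $s=t/(1-t)=e^{-x}$, then $1-(1-t)z=(1-t)(1+su)/u$. Hence
\begin{equation}\label{Tt}
UT_tf(u)=\frac{u^{1-2/p}}{(1-t)(1+su)}\,f\Big(\frac{su}{1+su}\Big)=\psi_p(t)\,s^{1/p}Jf(su),
\end{equation}
and we integrate with respect to $\mu$.
\end{proof}

Two quantities govern the range $0<p<1$. The first measures the size of $\mu$:
\[
S_p(\mu)=\Big(\sum_{j\ge0}2^j\mu(I_j)^p\Big)^{1/p},\qquad I_j=\{t\in(0,1):2^{-j-1}<1-t\le2^{-j}\}.
\]
If it is finite, so is $\nu$. The second measures oscillation. Fix a function $\theta$ such that $\hat\theta\in C_c^\infty(-1,1)$ is even, nonnegative and equal to $1$ on $[-\frac34,\frac34]$. Then $\theta$ is real, and it is positive on $[-1,1]$. Put $\theta_{\delta,n}(x)=\theta(x/\delta)e^{inx/\delta}$. For a finite real measure $\nu$ on $\R$ define
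\[
Q_p(\nu)=\sup_{0<\delta\le1}\ \sup_{\sum b_n^2\le1}\ \delta^{-1/p}\,
\Big\|\Big(\sum_{n\ge1}b_n^2\,|\nu*\theta_{\delta,n}|^2\Big)^{1/2}\Big\|_p ,
\]
where the $b_n$ are nonnegative. Note that $Q_p^p$ is subadditive.

\begin{theorem}\label{small}
Let $0<p<1$ and let $\nu$ be given by \eqref{nu}. Then $\G_\mu$ is bounded on $H^p$ if and only if $S_p(\mu)<\infty$ and $Q_p(\nu)<\infty$. In that case
\[
\norm{\G_\mu}_{H^p\to H^p}\asymp S_p(\mu)+Q_p(\nu).
\]
\end{theorem}

The square function in $Q_p$ cannot be replaced by its individual terms; see Proposition \ref{single}. For singular measures and for regular densities, however, the criterion takes a simple form.

\begin{corollary}\label{cor}
Let $0<p<1$.
\begin{enumerate}
\item[(i)] Write $\mu=\mu_{ac}+\mu_{sc}+\sum_ic_i\delta_{t_i}$, with $\mu_{ac}$ absolutely continuous, $\mu_{sc}$ singular continuous, and the $t_i$ distinct. Then $\G_\mu$ is bounded on $H^p$ if and only if $\G_{\mu_{ac}}$ is bounded,
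\[
\mu_{sc}=0\qquad\text{and}\qquad\sum_i c_i^p\,\frac{t_i^{1-p}}{1-t_i}<\infty .
\]
\item[(ii)] Let $m=\lceil1/p-1\rceil$ and $d\mu=w\,dt$, where $w\in C^m(0,1)$ is positive and $(t(1-t))^k|w^{(k)}(t)|\le Cw(t)$ for $1\le k\le m$. Then $\G_\mu$ is bounded on $H^p$ if and only if $S_p(\mu)<\infty$.
\end{enumerate}
\end{corollary}

Thus \eqref{question} is not sufficient for any $0<p<1$. A Cantor measure on $[\frac13,\frac23]$ is one counterexample. Another comes from
\[
d\mu(t)=(1-t)^{1/p-1}\Big(\log\frac e{1-t}\Big)^{-a}dt .
\]
This measure satisfies \eqref{question} when $a>1$, whereas $\G_\mu$ is bounded exactly when $a>1/p$.

We turn to $1<p<2$. With $\Gamma(\cdot)$ denoting Euler's function, let
\[
\mathcal M_p=\bigg(\frac{\Gamma(j+k+p-1)}{2^{j+k+p-1}\,\Gamma(j+\frac p2)\,\Gamma(k+\frac p2)}\bigg)_{j,k\ge0},
\qquad
\kappa_p=\frac{(2-p)\,\Gamma(\frac{p-1}2)}{2\sqrt\pi\,\Gamma(\frac p2)} .
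\]

\begin{theorem}\label{sharp}
Let $1<p<2$. If $N_p(\mu)<\infty$, the essential norm of $\G_\mu$ on $H^p$ equals $N_p(\mu)$. The best constants in \eqref{old} are
\[
A_p=1,\qquad B_p=\norm{\mathcal M_p}_{\ell^2\to\ell^2}^{1/p}.
\]
Moreover $B_p>1$, and
\begin{equation}\label{Bp}
1\le\kappa_p\log\frac1{1-B_p^{-p}}\le1+(2-p)B_p^{-p}.
\end{equation}
In particular, $B_p\sim\frac1{\pi(p-1)}$ as $p\to1^+$, and $B_p-1$ lies between two positive absolute constant multiples of $e^{-2/(2-p)}$ as $p\to2^-$.
\end{theorem}

So \eqref{formula} fails for some measure at every $p\in(1,2)$. For a fixed measure the situation is different.

\begin{theorem}\label{dichotomy}
Suppose that $\mu\ne0$ and that $\G_\mu$ is bounded on $H^2$.
\begin{enumerate}
\item[(i)] If $\mu$ is concentrated at one point, then $\norm{\G_\mu}_{H^p\to H^p}>N_p(\mu)$ for all $1<p<2$.
\item[(ii)] Otherwise there is $p_0\in(1,2)$, depending on $\mu$, such that \eqref{formula} holds for all $p_0<p<\infty$, both sides being possibly infinite.
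\end{enumerate}
\end{theorem}

\section{Proof of main results}

We first show that $K_\nu$ can be recovered from $\G_\mu$ by a change of scale.

\begin{lemma}\label{blowup}
Let $p\ne1$ and let $\G_\mu$ be bounded on $H^p$. Then $N_p(\mu)<\infty$. Given $G\in H^p(\Pi_0)$ and $R\ge1$, define $f_R$ by $Uf_R(u)=R^{-1/p}G(u/R)$. Then $\norm{f_R}_{H^p}\le\norm G$ and
\[
\norm{K_\nu G}\le\liminf_{R\to\infty}\norm{\G_\mu f_R}_{H^p}.
\]
In particular $\norm{K_\nu}\le\norm{\G_\mu}_{H^p\to H^p}$.
\end{lemma}

\begin{proof}
For $p>1$ the first assertion is contained in \eqref{old}. For $p<1$ we use the test functions of \cite{BCDS}, namely $f(z)=(1-z)^{-a}$ with $1<a<1/p$. Apply \eqref{rep} to the dilations of $f$ and pass to the limit by monotone convergence. For $0<r<1$ this gives
\[
\G_\mu f(r)=f(r)\int_0^1\frac{(1-(1-t)r)^{a-1}}{(1-t)^a}\,d\mu(t)\ge f(r)\int_0^1\frac{t^{a-1}}{(1-t)^a}\,d\mu(t).
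\]
Since $\norm f_{H^p}^p\asymp(1-ap)^{-1}=\int_0^1f^p$, the Fej\'er--Riesz inequality bounds the last integral by a multiple of $\norm{\G_\mu}$. Letting $a\to1/p$ and using Fatou's lemma, we get $N_p(\mu)<\infty$.

The bound for $f_R$ is clear. For $v\in\Pi_0$ and large $R$, Proposition \ref{factor} gives
\[
R^{1/p}(U\G_\mu f_R)(Rv)=\int_\R e^{-x/p}\Big(1+\frac{e^x}{Rv}\Big)^{2/p-1}G\Big(e^{-x}v+\frac1R\Big)\,d\nu(x).
\]
By the growth estimate, the modulus of the integrand is at most
\[
C_{v,G}\,(1+e^x/R)^{1/p-1}\le C_{v,G}\max\{1,t^{1-1/p}\},\qquad t=(1+e^x)^{-1}.
\]
This majorant is $\nu$-integrable, since \eqref{question} holds. So the integral tends to $K_\nu G(v)$, and Fatou's lemma on each vertical line completes the proof.
\end{proof}

Until the end of the proof of Corollary \ref{cor} we assume $0<p<1$, and we fix an integer $L\ge2/p+2$. For a measure or density $\sigma$ and a continuous function $h$ on $\R$, put
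\[
D(\sigma)=\Big(\sum_{j\in\Z}|\sigma|([j,j+1))^p\Big)^{1/p},\qquad
\norm h_W=\Big(\sum_{j\in\Z}\sup_{[j,j+1]}|h|^p\Big)^{1/p}.
\]
Since $\ell^p*\ell^p\subset\ell^p$, we have
\begin{equation}\label{amalgam}
\norm{\sigma*h}_p\le\norm{\sigma*h}_W\lesssim D(\sigma)\norm h_W .
\end{equation}

We need the maximal inequality of Peetre \cite{Peetre} for vector-valued functions, and we recall its proof.

\begin{lemma}\label{peetre}
Let $h:\R\to\mathbb C^d$ be bounded and continuous, with spectrum in $[-1/\delta,1/\delta]$. Put $h^*(x)=\sup_y|h(x-y)|(1+|y|/\delta)^{-2/p}$, where $|\cdot|$ is the Euclidean norm. Then $\norm{h^*}_p\lesssim\norm h_p$, uniformly in $d$ and $\delta$.
\end{lemma}

\begin{proof}
We may take $\delta=1$. Then $h=h*\rho$ for a fixed Schwartz function $\rho$, so
\[
h^*(x)\lesssim\int\frac{|h(x-u)|}{(1+|u|)^{2/p}}\,du\le h^*(x)^{1-p}\int\frac{|h(x-u)|^p}{(1+|u|)^{2}}\,du .
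\]
Divide by the finite number $h^*(x)^{1-p}$ and integrate.
\end{proof}

In the next three statements $\nu$ is an arbitrary finite positive measure on $\R$.

\begin{lemma}\label{packet}
Let $0<\delta\le1$ and $b\in\ell^2$. For each integer $n\neq0$, let $g_n$ have spectrum in $\delta^{-1}[n-\frac34,n+\frac34]$ and satisfy $|g_n(x)|\le b_n\delta^{-1/p}(1+|x|/\delta)^{-L}$. Then the sum $g=\sum g_n$, which converges in $L^2$, satisfies
\[
\norm{\nu*g}_p\lesssim Q_p(\nu)\norm b_{\ell^2}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma and complex conjugation, it is enough to treat finite sums over $n\ge1$. Let $h(x)=\big(b_ne^{-inx/\delta}\,\nu*\theta_{\delta,n}(x)\big)_n$. Lemma \ref{peetre} applies and gives $\norm{h^*}_p\lesssim\delta^{1/p}Q_p(\nu)\norm b_{\ell^2}$. Since $g_n=\delta^{-1}\theta_{\delta,n}*g_n$, Minkowski's inequality yields, for all $x$ and $y$,
\begin{align*}
\Big(\sum_n|\nu*g_n(y)|^2\Big)^{1/2}
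&\le\delta^{-1-1/p}\int|h(y-u)|(1+|u|/\delta)^{-L}du\\
&\lesssim\delta^{-1/p}h^*(x)(1+|y-x|/\delta)^{2/p}.
\end{align*}
For fixed $x$, the spectra of the functions $y\mapsto\theta((y-x)/\delta)\,\nu*g_n(y)$ have bounded overlap. By Plancherel's theorem,
\[
\frac1\delta\int_{x-\delta}^{x+\delta}|\nu*g|^2
\lesssim\frac1\delta\int\theta\Big(\frac{y-x}\delta\Big)^2\sum_n|\nu*g_n(y)|^2dy
\lesssim\delta^{-2/p}h^*(x)^2 .
\]
H\"older's inequality now gives $\delta^{-1}\int_{x-\delta}^{x+\delta}|\nu*g|^p\lesssim\delta^{-1}h^*(x)^p$. Integrating in $x$ proves the lemma.
\end{proof}

We apply this lemma to atoms, cutting their high frequencies into intervals of equal length. Such partitions at every scale also appear in the $H^1$ multiplier theorem of Sledd and Stegenga \cite{SS}. Fix an even $\eta\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{n\in\Z}\eta(\xi-n)=1$, so that $\eta=1$ on $[-\frac14,\frac14]$. Define $\rho_l$ by
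\[
\hat\rho_0=\eta,\qquad\hat\rho_l(\xi)=\eta(2^{-l}\xi)-\eta(2^{1-l}\xi),\quad l\ge1 .
\]
For $l\ge1$ write $\rho_l=\rho_l^++\rho_l^-$ according to the sign of the frequency. Then $\rho_l^\pm=2^l\rho^\pm(2^l\,\cdot)$ for two fixed Schwartz functions $\rho^\pm$. The spectrum of $\rho_l^\pm$ is as required in Lemma \ref{packet} for $\delta=2^{1-l}$ and $n=\pm1$.

\begin{lemma}\label{line}
If $g$ is a Schwartz function with spectrum in $[0,\infty)$, then
\[
\norm{\nu*g}_p\lesssim(D(\nu)+Q_p(\nu))\norm g_p .
\]
\end{lemma}

\begin{proof}
The function $g$ is the boundary function of an $H^p$ function in the upper half-plane. So it lies in the real Hardy space $H^p(\R)$, with quasi-norm $\lesssim\norm g_p$. By Coifman's theorem \cite{Coifman}, $g=\sum\lambda_ia_i$ with $\sum|\lambda_i|^p\lesssim\norm g_p^p$. Here each $a_i$ is supported in an interval $I$, is bounded by $|I|^{-1/p}$, and has vanishing moments up to order $M=\lfloor1/p-1\rfloor$. As $g\in L^2$, the series can be chosen to converge in $L^2$ \cite{Rocha}. Convolution with $\nu$ is bounded on $L^2$, so it suffices to prove $\norm{\nu*a}_p\lesssim D(\nu)+Q_p(\nu)$ for each atom $a$.

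If $|I|>1$, we cut $I$ into at most $2|I|$ intervals of length at most $1$ and use the subadditivity of $\norm\cdot_p^p$. After a translation we are left with the following case: $a$ is supported in $[-\delta,\delta]$, where $\delta=2^{-k}$ and $k\ge0$, it satisfies $|a|\le\delta^{-1/p}$, and its moments up to order $M$ vanish if $k\ge1$. Write
\[
a=\sum_{l=0}^ka*\rho_l+\sum_{n\ne0}g_n,\qquad\hat g_n(\xi)=\hat a(\xi)\,\eta(\delta\xi-n).
\]

Put $A(x)=\delta^{1/p}a(\delta x)$. Integration by parts in the Fourier inversion formula shows that the $g_n$ satisfy the hypothesis of Lemma \ref{packet} with
\[
b_n=C\sum_{j=0}^L\norm{\hat A^{(j)}}_{L^2(n-1,n+1)},\qquad
\sum_nb_n^2\lesssim\sum_{j=0}^L\norm{x^jA}_2^2\lesssim1 .
\]
Thus $\norm{\nu*\sum g_n}_p\lesssim Q_p(\nu)$.

Next let $\alpha=M+2-1/p$, which is positive. For $1\le l\le k$, Taylor's formula and the moment conditions give
\[
|a*\rho_l^\pm(x)|\lesssim\frac{\delta^{1-1/p}\,2^l\,(2^l\delta)^{M+1}}{(1+2^l|x|)^{L}}
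=\frac{2^{-\alpha(k-l)}\,2^{l/p}}{(1+2^l|x|)^{L}} .
\]
By Lemma \ref{packet}, $\norm{\nu*a*\rho_l}_p^p\lesssim2^{-\alpha p(k-l)}Q_p(\nu)^p$, and these bounds are summable in $l$. In the same way $|a*\rho_0(x)|\lesssim(1+|x|)^{-L}$, where no cancellation is needed if $k=0$. Hence $\norm{\nu*a*\rho_0}_p\lesssim D(\nu)$ by \eqref{amalgam}.
\end{proof}

We can now characterize the bounded Hausdorff operators $K_\nu$.

\begin{proposition}\label{hausdorff}
For $0<p<1$ we have $\norm{K_\nu}\asymp D(\nu)+Q_p(\nu)$.
\end{proposition}

\begin{proof}
For $F$ analytic in the strip $\Omega=\{|\im\zeta|<\pi/2\}$, put $F_y(x)=F(x+iy)$ and $\norm F_\Omega=\sup_{|y|<\pi/2}\norm{F_y}_p$. A theorem of Sedletskii \cite{Sedletskii} states that $G\mapsto F(\zeta)=e^{\zeta/p}G(e^\zeta)$ is an isomorphism of $H^p(\Pi_0)$ onto $\{F:\norm F_\Omega<\infty\}$. It turns $K_\nu$ into the operator $F\mapsto\nu*F=\int F(\cdot-x)\,d\nu(x)$. Let $\mathcal K\asymp\norm{K_\nu}$ be the norm of this operator.

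Taking $F(\zeta)=e^{-\zeta^2}$, which is positive on $\R$, we get $D(\nu)\lesssim\norm{\nu*F_0}_p\lesssim\mathcal K$. Next let $g=\sum_{n\ge1}\epsilon_nb_n\theta_{\delta,n}$ be a finite sum with independent random signs $\epsilon_n$ and $\sum b_n^2\le1$. Its spectrum lies in $[0,\infty)$, so $F(\zeta)=g(\zeta+i\pi/2)$ satisfies $\norm F_\Omega\le\norm g_p$. Letting $y\to-\pi/2$, we obtain $\norm{\nu*g}_p\le\mathcal K\norm g_p$ from Fatou's lemma. By Khinchin's inequality,
\[
\Big\|\Big(\sum b_n^2|\nu*\theta_{\delta,n}|^2\Big)^{1/2}\Big\|_p^p
\lesssim\mathbb E\norm{\nu*g}_p^p\le\mathcal K^p\,\mathbb E\norm g_p^p\le\mathcal K^p\,\delta\,\norm\theta_p^p .
\]
Therefore $Q_p(\nu)\lesssim\mathcal K$.

Conversely, let $\norm F_\Omega\lesssim1$. We may replace $F$ by $e^{-\eps\zeta^2}F((1-\eps)\zeta)$ and use Fatou's lemma as $\eps\to0$. So we may assume that each $F_y$ is a Schwartz function and that $\hat F_y(\xi)=e^{-y\xi}\hat F_0(\xi)$. If $|y|\le\pi/4$, the subharmonicity of $|F|^p$ gives $\norm{F_y}_W\lesssim1$, and hence $\norm{\nu*F_y}_p\lesssim D(\nu)$.

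Let $-\pi/2<y<-\pi/4$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define $k_y$ by $\hat k_y(\xi)=\chi(\xi)e^{-y\xi}$. These functions form a bounded subset of the Schwartz class, so $\norm{k_y*F_0}_W\lesssim1$ by \eqref{amalgam}. The function $g=F_y-k_y*F_0$ has spectrum in $[0,\infty)$ and $\norm g_p\lesssim1$. By Lemma \ref{line} and \eqref{amalgam},
\[
\norm{\nu*F_y}_p^p\le\norm{\nu*g}_p^p+\norm{\nu*k_y*F_0}_p^p\lesssim(D(\nu)+Q_p(\nu))^p .
\]
For $y>\pi/4$ apply this to $\overline{F(\bar\zeta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Under \eqref{nu}, the sets $I_j$ with $j\ge1$ are mapped onto consecutive intervals covering $(-\infty,0]$, with lengths between $\log2$ and $\log3$. On these sets $\psi_p\asymp2^{j/p}$. On $I_0$, which corresponds to $x>0$, we have $\psi_p\lesssim e^{-(1/p-1)x}$. It follows that
\begin{equation}\label{SD}
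S_p(\mu)\asymp\mu(0,1)+D(\nu).
\end{equation}
If $\G_\mu$ is bounded, then $\mu(0,1)=\G_\mu1(0)\le\norm{\G_\mu}$. Together with Lemma \ref{blowup} and Proposition \ref{hausdorff}, this gives $S_p(\mu)+Q_p(\nu)\lesssim\norm{\G_\mu}$.

For the converse, fix an integer $d\ge2/p-1$ and write a polynomial as $f=\sum_{k<d}a_kz^k+z^df_1$. Then $|a_k|\lesssim\norm f_{H^p}$ and $\norm{f_1}_{H^p}\lesssim\norm f_{H^p}$. We have
\[
J(z^df_1)(v)=\Big(\frac v{1+v}\Big)^{d+1-2/p}Uf_1(v+1),
\]
and the first factor has modulus at most $1$ on $\Pi_0$. By Proposition \ref{factor},
\[
\norm{\G_\mu(z^df_1)}_{H^p}\le\norm{K_\nu}\norm{f_1}_{H^p}.
\]
For the remaining terms, $|T_t(z^k)|\le|1-(1-t)z|^{-1}\le2|1-z|^{-1}$, and $(1-z)^{-1}\in H^p$. Hence $\norm{\G_\mu}\lesssim\mu(0,1)+\norm{K_\nu}$. Proposition \ref{hausdorff} and \eqref{SD} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
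(i) The atoms of $\nu$ have masses $m_i=c_i\psi_p(t_i)$, at points $x_i$ say, and the series in the statement is $\sum m_i^p$. If it converges, subadditivity shows that $D$ and $Q_p$ are finite for $\sum m_i\delta_{x_i}$. So the discrete part of $\mu$ gives a bounded operator, and the conditions are sufficient.

Now let $\G_\mu$ be bounded. As $\delta\to0$, dominated convergence gives
\[
\nu*\theta_{\delta,1}(x_i+\delta u)\to m_i\theta(u)e^{iu}.
\]
Integrating $p$-th powers over $|u|\le1$ for finitely many $i$ at a time, we find $\sum m_i^p\lesssim Q_p(\nu)^p$. Hence the continuous part $\sigma$ of $\nu$ has $Q_p(\sigma)<\infty$. It remains to show that $\sigma$ is absolutely continuous. In the rest of this proof $C$ may depend on $\mu$.

Let $\sigma_l=\sigma*\rho_l$, and form $\sigma_l^*$ as in Lemma \ref{peetre} with $\delta=2^{-l}$. Lemmas \ref{peetre} and \ref{packet} give $\norm{\sigma_l^*}_p^p\le C2^{-l(1-p)}$ for $l\ge1$. Since $\sigma$ is finite and has no atoms, $\norm{\sigma_l^*}_\infty=\norm{\sigma_l}_\infty=o(2^l)$. The nonnegative function $\Phi_j(x)=2^j\theta(2^{j-3}x)^2$ has spectrum in $[-2^{j-2},2^{j-2}]$. So if $x$ lies in a dyadic interval $I$ of length $2^{-j}\le1$, then
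\[
\frac{\sigma(I)}{|I|}\lesssim\Phi_j*\sigma(x)=\sum_{l=0}^j\Phi_j*\sigma_l(x)\lesssim\sum_{l\ge0}\sigma_l^*(x).
\]
Fix $\eps>0$, put $\lambda=\eps2^k$, and let $E$ be the union of the dyadic intervals with $\sigma(I)>\lambda|I|$. For large $k$ these intervals have length less than $1$, and $\sum_{l\le k}\norm{\sigma_l^*}_\infty=o(\lambda)$. Thus $\sum_{l>k}\sigma_l^*\gtrsim\lambda$ on $E$, and $|E|\le C\lambda^{-p}2^{-k(1-p)}$. The maximal intervals of the family satisfy $\sigma(I)\le2\lambda|I|$, whence
\[
\sigma(E)\le2\lambda|E|\le C\eps^{1-p}.
\]
The dyadic derivative of $\sigma$ is infinite almost everywhere with respect to its singular part, so that part is carried by $E$. Since $\eps$ is arbitrary, it vanishes.

(ii) Necessity is part of Theorem \ref{small}, so assume $S_p(\mu)<\infty$. The density of $\nu$ is $h(x)=t(1-t)\psi_p(t)w(t)$, and $\frac d{dx}=-t(1-t)\frac d{dt}$. Hence $|h^{(k)}|\le Ch$ for $1\le k\le m$. The case $k=1$ gives $\norm h_W\le CD(\nu)$, and therefore $\norm{h^{(m)}}_W<\infty$.

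The functions with Fourier transforms $(i\xi)^{-m}\hat\theta(\xi-n)$ are $O((1+|x|)^{-L})$, uniformly in $n\ge1$. Integrating by parts $m$ times, we obtain
\[
\sup_{n\ge1}|h*\theta_{\delta,n}|\lesssim\delta^{m+1}\,|h^{(m)}|*\tau_\delta,\qquad\tau_\delta(x)=\delta^{-1}(1+|x|/\delta)^{-L}.
\]
We have $D(\tau_\delta)\lesssim1$ for $\delta\le1$, and $m+1\ge1/p$. So \eqref{amalgam} gives
\begin{equation}\label{smooth}
Q_p(h\,dx)\lesssim\norm{h^{(m)}}_W,
\end{equation}
and Theorem \ref{small} applies.
\end{proof}

For the rest of this section $1<p<2$ and $\beta=1-p/2$. We reduce Theorem \ref{sharp} to a quadratic problem. It resembles the weak coupling problem for Schr\"odinger operators in the plane \cite{Simon}, which suggests both the logarithmic test function below and the exponentially small gap.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $c\ge0$ put $V_c(y)=|1+(c+iy)^{-1}|^{2-p}$ and
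\[
\mathcal I_c(f)=\frac1{2\pi}\int|Jf(c+iy)|^pdy=\frac1{2\pi}\int V_c(y)|Uf(1+c+iy)|^pdy .
\]
We have $1<V_c(y)\le(1+1/|y|)^{2-p}$, and this bound is locally integrable. Also $|Uf|\lesssim\norm f_{H^p}$ on $\re u\ge1$. So $J:H^p\to H^p(\Pi_0)$ is bounded. Let $\Lambda_c$ be the supremum of $\mathcal I_c$ over the unit ball of $H^p$. Then $\Lambda_c\uparrow\Lambda_0=\norm J^p$ as $c\downarrow0$. By Minkowski's inequality, $\norm{K_\nu}\le N_p(\mu)$. Thus Proposition \ref{factor} and \eqref{Tt} give
\begin{equation}\label{dirac}
\norm{\G_\mu}\le\Lambda_0^{1/p}N_p(\mu),\qquad
\norm{T_t}=\psi_p(t)\,\Lambda_{c}^{1/p}\quad\text{for } c=\frac t{2(1-t)} .
\end{equation}
Taking $\mu=\delta_t$ with $t\to0$, we see that the best upper constant is $B_p=\Lambda_0^{1/p}$. Taking $t\to1$ and using $\Lambda_c\le(1+1/c)^{2-p}$, we see that no lower constant exceeds $1$.

\emph{The essential norm.} Let $J_0f=Uf(\cdot+1)$, so that $\norm{J_0}\le1$. If $f_n\to0$ weakly in $H^p$, then $Uf_n(1+iy)\to0$ pointwise and boundedly. The function $(1+1/(iy))^{2/p-1}-1$ belongs to $L^p(\R)$, so $\norm{(J-J_0)f_n}\to0$. Hence $J-J_0$ is compact, and $\norm{\G_\mu}_e\le N_p(\mu)$.

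For the reverse inequality take $G_\eps(v)=v^{-1/p}\exp(-\eps^2\log^2v)$, which is bounded and belongs to $H^p(\Pi_0)$. The corresponding functions $f_R$ of Lemma \ref{blowup} are bounded in $H^p$ and tend to $0$ pointwise, hence weakly. Therefore $\norm{K_\nu G_\eps}\le\norm{\G_\mu}_e\norm{G_\eps}$. The ratio
\[
\norm{e^{-x/p}G_\eps(e^{-x}\,\cdot)-G_\eps}\big/\norm{G_\eps}
\]
is at most $2$. For each $x$ it tends to $0$ with $\eps$, as one sees by using $\eps\log|y|$ as the variable on each half of the imaginary axis. By dominated convergence, $\norm{K_\nu G_\eps}/\norm{G_\eps}\to\nu(\R)$. This proves $\norm{\G_\mu}_e=N_p(\mu)$, and with it $A_p=1$.

\emph{The matrix.} Replacing $f$ by its outer factor preserves $\norm f_{H^p}$ and does not decrease $\mathcal I_c(f)$. Setting $g=(Uf)^{p/2}$ for outer $f$, and arguing in the same way in $H^2$, we find
\begin{equation}\label{quadratic}
\Lambda_c=\sup\Big\{\frac1{2\pi}\int V_c(y)|g(1+c+iy)|^2dy:\ \norm g_{H^2(\Pi_{1/2})}\le1\Big\}.
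\end{equation}
The functions $u^{-1}(1-1/u)^k$, $k\ge0$, form an orthonormal basis of $H^2(\Pi_{1/2})$. For $u=1+i\cot\tau$ we have $1-1/u=e^{i\tau}\cos\tau$. So for $c=0$ the positive quadratic form in \eqref{quadratic} has the entries
\[
\frac1{2\pi}\int_{-\pi/2}^{\pi/2}(\cos\tau)^{j+k+p-2}e^{i(j-k)\tau}d\tau .
\]
By Cauchy's beta integral these are the entries of $\mathcal M_p$. Hence $\Lambda_0=\norm{\mathcal M_p}$.

\emph{The estimates.} By the Paley--Wiener theorem, we may write $g(1+c+iy)=\hat h(y)$, where $h$ is an arbitrary function on $(0,\infty)$ with $\norm g^2=\int_0^\infty e^{(1+2c)\xi}|h|^2d\xi<\infty$. By Plancherel's theorem, $\Lambda_c\le\lambda$ if and only if all such $h$ satisfy
\begin{equation}\label{form}
\frac1{2\pi}\int(V_c-1)|\hat h|^2dy\le\int_0^\infty(\lambda e^{(1+2c)\xi}-1)|h(\xi)|^2d\xi .
\end{equation}
Take $\lambda=1$, and let $h(\xi)=(\xi\log\frac1\eps)^{-1}$ on $(\eps^2,\eps)$ and $h=0$ elsewhere. As $\eps\to0$ the right side tends to $0$, while $\hat h\to1$ pointwise. Since $V_c>1$, Fatou's lemma shows that \eqref{form} fails. Thus
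\begin{equation}\label{strict}
\Lambda_c>1\qquad\text{for every }c\ge0 .
\end{equation}

Now let $c=0$, so that $V_0=(1+y^{-2})^\beta$. An integration by parts gives
\[
\frac1{2\pi}\int(V_0-1)\,dy=\frac{2\beta}\pi\int_0^\infty(1+x^2)^{\beta-1}dx=\kappa_p .
\]
For $\lambda>1$ put $\ell(\lambda)=\int_0^\infty(\lambda e^\xi-1)^{-1}d\xi=-\log(1-1/\lambda)$. By the Cauchy--Schwarz inequality, $|\hat h|^2\le\ell(\lambda)\int(\lambda e^\xi-1)|h|^2$. So \eqref{form} holds when $\kappa_p\ell(\lambda)=1$. As $\ell$ is decreasing, $\kappa_p\ell(\Lambda_0)\ge1$, which is the first half of \eqref{Bp}.

For the second half, $V_0-1\le\beta y^{-2}$ implies, for $\xi,\xi'>0$,
\[
\frac1{2\pi}\int(V_0-1)\cos(y(\xi-\xi'))\,dy\ge\kappa_p-\frac\beta2|\xi-\xi'|\ge\kappa_p-\frac\beta2(\xi+\xi').
\]
Apply \eqref{form} with $\lambda=\Lambda_0$ and $h=(\Lambda_0e^\xi-1)^{-1}$, and write $\ell=\ell(\Lambda_0)$. We get $\kappa_p\ell^2-\beta\ell\int\xi h\le\ell$. Since $\int\xi h=\sum_{n\ge1}n^{-2}\Lambda_0^{-n}\le2/\Lambda_0$, the proof of \eqref{Bp} is complete.

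As $p\to1$ we have $\kappa_p\sim1/(\pi(p-1))$. Then \eqref{Bp} forces $\Lambda_0\to\infty$ and $\Lambda_0\sim\kappa_p$, and so $B_p\sim\kappa_p$. As $p\to2$ we have $1/\kappa_p=2/(2-p)+O(1)$, and \eqref{Bp} gives $\ell=2/(2-p)+O(1)$. This is the stated behaviour of $B_p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (i) follows from \eqref{dirac} and \eqref{strict}.

In (ii), the range $p\ge2$ is covered by \cite{BCDS}. If $N_p(\mu)=\infty$ for all $1<p<2$, the claim follows from \eqref{old}. Otherwise choose $p_1<2$ with $N_{p_1}(\mu)<\infty$, and let $\max\{p_1,\frac32\}\le p<2$. Then $1\le\psi_p\le\psi_{p_1}+\psi_2$. Below, $C$ may depend on $\mu$ and $p_1$, but not on $p$ or $f$. Let $P=\nu/N_p(\mu)$. Since $\mu$ is not concentrated at one point, there is $d_0>0$, independent of $p$, such that
\begin{equation}\label{spread}
(P\otimes P)\{(x,x'):x'-x\ge d_0\}\ge1/C .
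\end{equation}

Let $\norm f_{H^p}=1$, let $f_o$ be the outer factor of $f$, and put $g=(Uf_o)^{p/2}$. Write $g(1+iy)=\hat h(y)$ as above, and set
\[
\gamma=|\hat h|,\qquad\Phi=V_0^{1/2}\gamma,\qquad\Phi_x(y)=e^{-x/2}\Phi(e^{-x}y),
\]
\[
\Delta=\int_0^\infty(e^\xi-1)|h|^2d\xi,\qquad
\mathcal E=\frac1{4\pi}\iint\norm{\Phi-\Phi_{x'-x}}_2^2\,dP(x)\,dP(x').
\]
Then $|K_PJf(iy)|\le\int\Phi_x(y)^{2/p}dP(x)$ for almost every $y$. For a nonnegative random variable $X$, H\"older's inequality and the inequality between weighted means give
\[
(\mathbb EX^{2/p})^p\le(\mathbb EX)^{2(p-1)}(\mathbb EX^2)^{2-p}\le\mathbb EX^2-(p-1)\operatorname{Var}X .
\]
Apply this to $x\mapsto\Phi_x(y)$ and integrate in $y$. The maps $\Phi\mapsto\Phi_x$ form a group of isometries of $L^2$, and $\frac1{2\pi}\int\gamma^2=1-\Delta$. Hence
\begin{equation}\label{deficit}
\frac{\norm{\G_\mu f}^p_{H^p}}{N_p(\mu)^p}\le1-\Delta-\frac12\,\mathcal E+\frac1{2\pi}\int(V_0-1)\gamma^2dy .
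\end{equation}

We show that the negative terms absorb the last one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
|\gamma(y)-\gamma(0)|^2\le\Delta\int_0^\infty\frac{|e^{-iy\xi}-1|^2}{e^\xi-1}\,d\xi\le C\Delta\log(2+|y|).
\end{equation}
As $\beta\le\frac14$, convexity in $\beta$ gives $V_0-1\le4\beta\big((1+y^{-2})^{1/4}-1\big)$. So the last term of \eqref{deficit} is at most $C\beta(\gamma(0)^2+\Delta)$.

To bound $\gamma(0)$, let $x\ge d_0$, $r=e^{-x}$ and $q=e^{-d_0/4}<1$. Then $rV_0(ry)\le r^{p-1}V_0(y)\le q^2V_0(y)$. For $0<y<1$, the inequality $V_0\ge1$ and \eqref{osc} give
\[
|\Phi(y)-\Phi_x(y)|\ge\gamma(y)-q\gamma(ry)\ge(1-q)\gamma(0)-C\Delta^{1/2}.
\]
Thus $\gamma(0)^2\le C(\norm{\Phi-\Phi_x}_2^2+\Delta)$ for all $x\ge d_0$. By \eqref{spread}, $\gamma(0)^2\le C(\mathcal E+\Delta)$.

The right side of \eqref{deficit} is therefore at most $1-(\frac12-C\beta)(\Delta+\mathcal E)$. This is at most $1$ when $p$ is close enough to $2$. So $\norm{\G_\mu}\le N_p(\mu)$ for these $p$, and Theorem \ref{sharp} supplies the opposite inequality.
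\end{proof}

\section{Concluding remarks}\label{remarks}

One might hope to simplify Theorem \ref{small} by testing one frequency at a time. This is not possible, even for continuous densities.

\begin{proposition}\label{single}
Let $0<p<1$. There is a measure $\mu$ with a continuous density, compactly supported in $(0,1)$, such that
\begin{equation}\label{one}
\sup_{0<\delta\le1}\ \sup_{n\ge1}\ \delta^{-1/p}\norm{\nu*\theta_{\delta,n}}_p<\infty
\end{equation}
and yet $\G_\mu$ is unbounded on $H^p$.
\end{proposition}

\begin{proof}
Take a real $\omega\in C_c^\infty(-1,1)$ with $\hat\omega(0)=0\ne\hat\omega(1)$, and put $\omega_\eps=\eps^{-1}\omega(\cdot/\eps)$. For $r>0$ and $0\le j\le L$ we have $|r^j\hat\omega^{(j)}(r)|\lesssim\min\{r,1/r\}$. So Fourier inversion gives
\begin{equation}\label{bump}
\delta^{-1/p}\norm{\omega_\eps*\theta_{\delta,n}}_p\lesssim\min\{\eps n/\delta,\ \delta/(\eps n)\}.
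\end{equation}
Fix $p<a<1$ and put $m_k=\lceil2^{ak}\rceil$. Let the points $x_{k,1},\dots,x_{k,m_k}$ divide $E_k=(\frac1{k+1},\frac1k)$ into equal parts, and set
\[
h=\sum_{k\ge k_0}m_k^{-1/p}\sum_{i=1}^{m_k}\omega_{2^{-k}}(\cdot-x_{k,i}).
\]
For large $k_0$ the terms have disjoint supports. Their heights tend to $0$, so $h$ is continuous. Summing the $p$-th powers of \eqref{bump} shows that $h\,dx$ satisfies \eqref{one}.

As $n\to\infty$ we have $|\omega_{1/n}*\theta_{1,n}|\to|\hat\omega(1)|\,|\theta|$ uniformly. So there is $j_0$ such that $|\omega_{1/n}*\theta_{1,n}|\gtrsim1$ on $[-1,1]$ whenever $n=2^j$ and $j>j_0$. Fix such a $j$, let $\delta=2^{-l}$ and $k=l+j$, and let $l\to\infty$. For $|x-x_{k,i}|\le\delta$, the term of $h$ centred at $x_{k,i}$ contributes $\gtrsim m_k^{-1/p}$ in modulus to $h*\theta_{\delta,n}(x)$. All other terms are supported at distance $\gtrsim k^{-2}2^{-ak}$ from $x$. By the rapid decay of $\theta$, they contribute $o(m_k^{-1/p})$ in total. Hence, for all large $l$,
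\[
\delta^{-1}\int_{E_{l+j}}|h*\theta_{\delta,2^j}|^p\gtrsim1 .
\]
Now take $b_{2^j}=K^{-1/2}$ for $j_0<j\le j_0+K$, and $b_n=0$ otherwise. The sets $E_{l+j}$ are disjoint, so $Q_p(h\,dx)^p\gtrsim K^{1-p/2}$ for every $K$. That is, $Q_p(h\,dx)=\infty$.

Finally choose $h_0\in C_c^\infty(\R)$ with $h_0\ge|h|$. The estimate \eqref{smooth} applies to $h_0$ and gives $Q_p(h_0\,dx)<\infty$. By Theorem \ref{small}, the measure $\mu$ corresponding to $d\nu=(h_0+h)\,dx$ has the required properties.
\end{proof}

The exponent $p_0$ in Theorem \ref{dichotomy} cannot in general be replaced by $1$. Let $d\mu=(1-t)^b\,dt$ with an integer $b\ge13$. Then $\G_\mu1=\sum_{n\ge0}z^n/(n+b+1)$. By Hardy's inequality \cite[p.~48]{Duren}, for every $p>1$,
\[
\norm{\G_\mu}_{H^p\to H^p}\ge\norm{\G_\mu1}_{H^1}\ge\frac1\pi\sum_{n\ge0}\frac1{(n+1)(n+b+1)}=\frac1{\pi b}\sum_{k=1}^b\frac1k>\frac1b .
\]
On the other hand, $N_p(\mu)\to1/b$ as $p\to1^+$. So \eqref{formula} fails for $p$ near $1$, contrary to \cite[Theorem 1.1]{LPZ}. The argument given there for $p<2$ treats the identification of $(H^p)^*$ with $H^{p/(p-1)}$ as isometric, whereas it is only an isomorphism. Our results show that the value claimed in \cite{LPZ} is the essential norm for all $1<p<2$, and that it is the norm for $p$ close to $2$.

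We have not determined the norm for every individual measure when $1<p<2$, nor the least admissible $p_0$ in Theorem \ref{dichotomy}. We also do not know whether $\norm{\mathcal M_p}$ has an expression in closed form.

\end{document}
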